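\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\lD}{\lambda^{\rm D}}
\newcommand{\lN}{\lambda^{\rm N}}
\newcommand{\lP}{\lambda^{\rm P}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Isospectral elliptic operators with H\"older continuous coefficients on domains of different connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly elliptic operators $-{\rm div}(A\nabla)$ and prove that one cannot hear whether an inhomogeneous drum has a hole. For every $\alpha<1/2$ we construct coefficients of class $C^{0,\alpha}$ on a square and on an annulus for which all Dirichlet eigenvalues coincide. We obtain the same result for Neumann conditions, and we construct an operator on a torus which is isospectral to a Neumann operator on a cube. We also prove a two-term expansion of the heat trace for $\alpha>1/2$. It follows that $1/2$ is the critical H\"older exponent for hearing the measure of the boundary, and even its presence.
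\end{abstract}

\section{Introduction}

In this paper we study an inverse spectral problem for the operator
\begin{equation}\label{op}
Lu=-{\rm div}(A(x)\nabla u),\qquad x\in\Omega,
\end{equation}
with Dirichlet or Neumann conditions on a bounded Lipschitz domain $\Omega\subset\R^N$. The matrix $A$ is real, symmetric, positive definite and continuous on $\overline\Omega$. For $N=2$ this describes a drum made of an inhomogeneous, possibly anisotropic, material. The question is whether the eigenvalues of $L$ determine the number of holes of $\Omega$.

For the Laplacian the question goes back to Kac \cite{kac}. If the boundary is smooth, the heat trace gives the perimeter and the number of holes, see Pleijel \cite{ple} and McKean and Singer \cite{ms}. The perimeter can still be heard if the boundary is only Lipschitz, see Brown \cite{bro} and Frank and Larson \cite{fl}.

In the negative direction, Gordon, Webb and Wolpert \cite{gww} found non-congruent isospectral plane domains. Examples with variable coefficients are given in Gottlieb \cite{got}, Amore \cite{amo}, and Arendt, ter Elst and Kennedy \cite{aek}; see \cite{gt,mr} for surveys. In these examples the two domains are homeomorphic. The closest earlier result is that of Levitin, Parnovski and Polterovich \cite{lpp}, who found a simply connected domain isospectral to a multiply connected one. Their construction relies on mixed Dirichlet--Neumann conditions. We know of no earlier example of plane Lipschitz domains of different connectivity which are isospectral with pure Dirichlet, or pure Neumann, conditions, even if arbitrary measurable uniformly elliptic coefficients are allowed.

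Our results are the following. Let $0<\alpha<1/2$. In Theorem \ref{main} we construct matrices $A$ on a square $\Omega$ and $\tilde A$ on a round annulus $\tilde\Omega$, both of class $C^{0,\alpha}$ up to the boundary, such that the Dirichlet eigenvalues, repeated according to multiplicity, satisfy
\begin{equation}\label{iso}
\lambda_j[\Omega,A]=\lambda_j[\tilde\Omega,\tilde A]\qquad\mbox{for all } j\in\N .
\end{equation}
Another pair of matrices gives (\ref{iso}) for Neumann conditions. For $N\ge3$ the boundary of $\Omega$ can be connected while that of $\tilde\Omega$ has any prescribed number of components. In the Neumann case $\tilde\Omega$ can also be replaced by a torus.

In Theorem \ref{heat} we show that for $\alpha>1/2$ the spectrum determines
\begin{equation}\label{per}
P[\Omega,A]=\int_{\partial\Omega}\Big(\frac{A{\bf n}\cdot{\bf n}}{\det A}\Big)^{1/2}d\sigma ,
\end{equation}
where ${\bf n}$ is the unit normal. This is the measure of $\partial\Omega$ in the metric $A^{-1}$. It takes different values on the two members of each of our pairs. So $P$, and the presence of a boundary, can be heard for $\alpha>1/2$ and cannot be heard for $\alpha<1/2$.

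The main step is to construct a weighted circle and a weighted interval with the same spectrum (Theorem \ref{strings}). For regular weights the periodic, Neumann and Dirichlet counting functions differ on average by non-zero constants, so this is impossible. In particular the inverse theory for weights in Sobolev classes \cite{and,cm,ahm} does not apply. We remove the discrepancy by a barrier, that is a H\"older continuous weight whose transmission coefficient at frequency $k$ behaves like $k^{-\gamma}$. Such a barrier shifts the mean counting function by $\gamma/2$. The remaining errors tend to zero, and a fixed point argument and finitely many Darboux transformations cancel them exactly.

The use of resonant H\"older oscillations to make solutions grow is due to Colombini, De Giorgi and Spagnolo \cite{cds}; see also Castro and Zuazua \cite{cz}. Our barrier is what is called a chirped mirror in optics, and we analyse it by reduction to the model of Zener \cite{zen}.

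We do not settle the question of connectivity for the Laplacian on non-smooth domains, or for the operators (\ref{op}) with $\alpha\geq1/2$. In the plane our method compares no hole with one hole.

Section \ref{sec2} fixes the notation. Section \ref{sec3} treats the model equation, and the barrier is built in Section \ref{sec4}. Section \ref{sec5} contains two ways of adjusting a weight. They are used in Section \ref{sec6} to solve the one-dimensional problem, from which we deduce (\ref{iso}) in Section \ref{sec7}. The heat trace is discussed in the Appendix.

\section{General setting}\label{sec2}

We denote by ${\cal A}^\alpha(\Omega)$ the class of real symmetric matrix-valued functions which are positive definite and of class $C^{0,\alpha}$ on $\overline\Omega$.

Let $U$ be a bounded Lipschitz domain in a product of lines and circles, and let $\rho\in C^{0,\alpha}(\overline U)$ be positive. The weighted Laplacian is the operator in $L^2(U,\rho\,dx)$ with quadratic form $\int_U|\nabla u|^2\rho\,dx$. Suppose that $\phi:\overline U\to\overline\Omega$ is a $C^{1,\alpha}$ diffeomorphism and that $|\det\nabla\phi|/\rho$ is constant. By the pull-back formula (see Barbatis, Burenkov and Lamberti \cite[Section 2]{bbl}), the weighted Laplacian is unitarily equivalent to (\ref{op}), with the same boundary condition and with
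\begin{equation}\label{pull}
A=\big(\nabla\phi\,(\nabla\phi)^t\big)\circ\phi^{-1}\in{\cal A}^\alpha(\Omega).
\end{equation}

A {\em string} of length $\ell$ is a real function $h\in C[0,\ell]$. We associate with it the weight $w=e^{2h}$ and the equation
\begin{equation}\label{sl}
-(wu')'=\lambda wu .
\end{equation}
Its Dirichlet and Neumann eigenvalues are $\lD_j[h]$ and $\lN_j[h]$, $j\ge1$. If $h(0)=h(\ell)$, its periodic eigenvalues are $0=\lP_1[h]<\lP_2[h]\le\dots$. For $\lambda=k^2$, $k>0$, we write (\ref{sl}) as
\begin{equation}\label{can}
u'=-kv/w,\qquad v'=kwu,
\end{equation}
and we set $z=e^hu+ie^{-h}v$. Where $h$ is smooth,
\begin{equation}\label{zeq}
z'=ikz+h'\bar z .
\end{equation}
Interchanging the roles of $u$ and $v$ in (\ref{can}) shows that
\begin{equation}\label{dual}
\lN_{j+1}[-h]=\lD_j[h].
\end{equation}

The transfer map $M_k:z(0)\mapsto z(\ell)$ is real-linear with determinant one. Thus
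\[
M_kz=a(k)z+b(k)\bar z,\qquad |a|^2-|b|^2=1 .
\]
By (\ref{can}), $a$ and $b$ extend to entire functions of exponential type, and they depend continuously on $h\in C[0,\ell]$. Following $\arg z$ continuously along $[0,\ell]$ we obtain an increasing homeomorphism $\hat M_k:\arg z(0)\mapsto\arg z(\ell)$ of $\R$, which commutes with translation by $\pi$. The real number $\arg a$ is likewise defined by continuity along the string.

Adding a constant to $h$ does not change these objects. We may therefore join strings continuously end to end, and their maps are then composed. A constant string has $M_k=R_{k\ell}$, where $R_\theta z=e^{i\theta}z$.

\begin{lemma}\label{osc}
The following statements hold:
\begin{itemize}
\item[(i)] $\hat M_k(\theta)$ increases with $k$, and $\hat M_k(-\pi/2)-\pi(j-1/2)$ has the sign of $k^2-\lD_j[h]$.
\item[(ii)] Let $h(0)=h(\ell)$ and $r\in\N$. Suppose that $\hat M_k-\pi r$ maps a compact interval of length less than $\pi$ into its interior. Then $\lP_r[h]<k^2<\lP_{r+1}[h]$.
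\item[(iii)] The map $\hat M_k^*$ of the reversed string $h(\ell-x)$ satisfies $\hat M_k^*(-\hat M_k(\theta))=-\theta$.
\end{itemize}
\end{lemma}
{\em Proof.} By (\ref{can}), $\partial_k\hat M_k(\theta)=|z(\ell)|^{-2}\int_0^\ell|z|^2dx$. The rest of (i) is Sturm's oscillation theorem. In (ii) the map $M_k$ is hyperbolic, and there is a real Floquet solution with $r$ zeros per period. Hence $k^2$ lies between the $r$-th and the $(r+1)$-th stability band, and each band has exactly one periodic eigenvalue among its two endpoints; see \cite[Sections 12, 13]{wei}. For (iii), note that $\overline{z(\ell-x)}$ is a solution for the reversed string. \qed

For $T\ge1$ let $D_T$ be the increasing homeomorphism of $\R$ which fixes $\frac\pi2\Z$ and satisfies $\tan D_T(\theta)=T^{-2}\tan\theta$. If $\langle\theta\rangle$ denotes the integer nearest to $\theta/\pi$, then
\begin{equation}\label{contr}
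|D_T(\theta)-\pi\langle\theta\rangle|\le T^{-2}|\cos\theta|^{-1}.
\end{equation}
We have $\hat M_k(\theta)=\theta+\arg a+{\rm Arg}(1+ba^{-1}e^{-2i\theta})$, where Arg is the principal value. Therefore, if $b\neq0$,
\begin{equation}\label{polar}
\hat M_k(\theta)=\beta_++D_T(\theta+\beta_-),
\end{equation}
whenever
\begin{equation}\label{polar2}
T=|a|+|b|,\qquad \beta_++\beta_-=\arg a,\qquad 2\beta_+\equiv\arg(ab)\pmod{2\pi}.
\end{equation}

Except in the Appendix we fix $\alpha,\delta,\eta$ and a function $S$ such that
\[
0<\alpha<\delta<\frac{1-\eta}2<\frac12,\qquad S(k)=\frac{2k^{1-\eta}}{1-\eta}.
\]

\section{Passage through a resonance}\label{sec3}

The first lemma removes a non-resonant term from an equation of the type (\ref{zeq}).

\begin{lemma}\label{subst}
Let $\kappa$ be real-valued, let $Q_0,Q_1,P$ be complex-valued with $|P|\le1/2$, and put $r=2i\kappa P+Q_1-P'$. The substitution $y=v+P\bar v$ transforms $y'=i\kappa y+(Q_0+Q_1)\bar y$ into
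\[
v'=\big(i\kappa+Q_1\bar P+2i\,{\rm Im}(Q_0\bar P)\big)v+Q_0\bar v+Ev,
\]
where $E$ is real-linear and $\|E\|\le C\big(|r|+(|Q_0|+|Q_1|)|P|^2\big)$ with an absolute constant $C$.
\end{lemma}
{\em Proof.} The function $d=v'-i\kappa v$ satisfies $d+P\bar d=f$, where $f=(Q_0+Q_1)\bar Pv+(Q_0+r)\bar v$. Hence $d=(f-P\bar f)/(1-|P|^2)$, and it remains to expand this expression. \qed

For $\mu\ge0$ let $Y(t,t')$ be the transfer map from $t'$ to $t$ of the equation
\begin{equation}\label{lz}
y'=-ity+\mu\bar y .
\end{equation}
We set $\vartheta(t)=-\frac12t^2+\frac12\mu^2\log|t|$ and
\[
\Sigma y=e^{\pi\mu^2/2}y+b_\mu\bar y,\qquad
b_\mu=\frac{\sqrt\pi\,\mu\,e^{\pi(\mu^2+i)/4}\,2^{i\mu^2/2}}{\Gamma(1+i\mu^2/2)} .
\]
Note that $|b_\mu|^2=e^{\pi\mu^2}-1$. The solution of (\ref{lz}) is classical \cite{zen}, but we need estimates which are uniform in $\mu$.

\begin{lemma}\label{model}
There is an absolute constant $C$ such that, with $K=C(1+\mu)^C$, the following statements hold:
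\begin{itemize}
\item[(i)] If $t_1,t_2\ge K$, then
\[
\|Y(t_2,-t_1)-R_{\vartheta(t_2)}\Sigma R_{-\vartheta(t_1)}\|\le Ke^{\pi\mu^2/2}\big(t_1^{-1}+t_2^{-1}\big).
\]
\item[(ii)] Let a real-linear term $E(t)y$ with $\int\|E\|dt=\varepsilon\le1/K$ be added to (\ref{lz}). Then the transfer map of any interval changes by at most $2K^2\varepsilon e^{\pi\mu^2/2}$.
\end{itemize}
\end{lemma}
{\em Proof.} We apply Lemma \ref{subst} with $\kappa=-t$, $Q_0=0$, $Q_1=\mu$ and $P=-i\mu/(2t)$. Then $i\kappa+Q_1\bar P=i\vartheta'$ and $\|E\|\le C(1+\mu)^3t^{-2}$. Hence, if $t,t'$ have the same sign and $|t|,|t'|\ge t_0\ge K$,
\[
\|Y(t,t')-R_{\vartheta(t)-\vartheta(t')}\|\le C(1+\mu)^3/t_0 .
\]
Thus (i) follows once we show, for fixed $\mu>0$, that $R_{-\vartheta(t)}Y(t,-t)R_{\vartheta(t)}\to\Sigma$ as $t\to\infty$.

The complex form of (\ref{lz}) is $y_1'=-ity_1+\mu y_2$, $y_2'=ity_2+\mu y_1$. Put $n=i\mu^2/2$ and $q=\sqrt2e^{-3\pi i/4}$, and let ${\cal D}_n$ be the parabolic cylinder function. Then
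\[
(y_1,y_2)=2^{-n/2}e^{\pi\mu^2/8}\big({\cal D}_n(qt),\ qn\mu^{-1}{\cal D}_{n-1}(qt)\big)
\]
is a solution. By \cite[Sections 16.5--16.52]{ww} we have ${\cal D}_n(\zeta)\sim e^{-\zeta^2/4}\zeta^n$ on the ray $\arg\zeta=\pi/4$, and
\[
{\cal D}_n(\zeta)\sim e^{-\zeta^2/4}\zeta^n-\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{-i\pi n}e^{\zeta^2/4}\zeta^{-n-1}
\]
on the ray $\arg\zeta=-3\pi/4$. So the solution equals $(e^{i\vartheta},0)+o(1)$ as $t\to-\infty$, and $(e^{\pi\mu^2/2}e^{i\vartheta},\bar b_\mu e^{-i\vartheta})+o(1)$ as $t\to+\infty$. This proves (i).

For (ii) write $y=e^{i\pi/4}(\xi_1+i\xi_2)$, so that $\xi_1'=(t-\mu)\xi_2$ and $\xi_2'=-(t+\mu)\xi_1$. Let
\[
f_\pm=\max\{|t\pm\mu|,(1+\mu)^{-1}\},\qquad g=(f_+/f_-)^{1/2},\qquad {\cal E}=g\xi_1^2+g^{-1}\xi_2^2 .
\]
Then $|{\cal E}'|/{\cal E}\le|g'|/g+|g(t-\mu)-g^{-1}(t+\mu)|$. The last term equals $2(\mu^2-t^2)_+^{1/2}$, except on a set of measure at most $4$ where it is bounded by an absolute constant. The maximum of $|\log g|$ and the total variation of $\log g$ are at most $C\log(2+\mu)$. Therefore
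\[
\|Y(t,t')\|\le K\exp\int_{t'}^t(\mu^2-s^2)_+^{1/2}ds,\qquad t'\le t .
\]
The integral over $\R$ equals $\pi\mu^2/2$. Hence the $j$-th term of the Duhamel series is bounded by $Ke^{\pi\mu^2/2}(K\varepsilon)^j/j!$, and (ii) follows. \qed

\section{Construction of a barrier}\label{sec4}

\begin{theorem}{\bf (barrier)}\label{barrier}
Let $m\in\{1,2\}$ and $\gamma\in\N$. There exists a string $h\in C^{0,\alpha}[0,1]$ with $h(0)=h(1)$ such that, for large $k$, formula (\ref{polar}) holds with $T\ge k^\gamma$ and with smooth functions $\beta_\pm$ satisfying
\begin{equation}\label{phases}
\beta_+=mS(k)+O(k^{-\delta}),\qquad \beta_-=k-mS(k)+\frac{\gamma\pi}2+O(k^{-\delta}).
\end{equation}
Moreover $\beta_+'(k)\to0$ and $\beta_-'(k)\to1$ as $k\to\infty$.
\end{theorem}
{\em Proof.} {\em Step 1.} We define the string. Let $c=2m$ and parametrize $x\in[0,1[$ by $\omega\in[c^{1/\eta},\infty[$, where $1-x=c\omega^{-\eta}$. Let $\psi$ be a smooth real function all of whose derivatives grow at most polynomially; it is chosen in Step 4. We set
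\[
\nu=\frac{2\gamma}\pi\log\omega,\quad \Phi=\frac{c\eta\,\omega^{1-\eta}}{1-\eta}+\psi(\log\omega),\quad
\frac{dh}{d\omega}=2\big(c\eta\nu\omega^{-1-\eta}\big)^{1/2}\cos2\Phi .
\]
Then $|dh/dx|\le C\omega^{1-\alpha}$. An integration by parts gives $|h(x')-h(x)|\le C\omega(x)^{-\alpha}$ for $x<x'<1$. We use the first bound on the part of $[x,x']$ where $\omega\le(x'-x)^{-1}$ and the second on the rest. This shows that $h\in C^{0,\alpha}[0,1]$.

For large $k$ we use the variable $s=\omega/k\in[s_0,\infty[$, where $s_0=c^{1/\eta}/k$. In Steps 1--4 a prime denotes $d/ds$. With $\Lambda=c\eta k^{1-\eta}$, equation (\ref{zeq}) becomes
\[
z'=i\kappa z+(Q_++Q_-)\bar z,\qquad \kappa=\Lambda s^{-1-\eta},\quad Q_\pm=Ge^{\pm2i\Phi},\quad G=(\nu\kappa)^{1/2},
\]
and $\Phi'=s\kappa+(\psi(\log ks))'$. We put
\[
\epsilon=\Lambda^{-1/2},\quad \mu^2=\frac{2\gamma}\pi\log k,\quad
P_\pm=\frac{iQ_\pm}{2\kappa(1\mp s)},\quad \Theta=\kappa-\frac{\nu}{1-s^2}.
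\]
We write $O_*(X)$ for a quantity bounded by $C(\log k)^CX$. Note that $e^{\pi\mu^2/2}=k^\gamma$ and $O_*(\epsilon)=O(k^{-\delta})$. A term $Ev$ in an equation is called negligible if $\int\|E\|ds=O_*(\epsilon)$. The substitutions below and their inverses are uniformly bounded, so negligible terms remain negligible.

{\em Step 2.} On $[s_0,1/2]$ and on $[2,\infty[$ we apply Lemma \ref{subst} with $Q_0=0$, $Q_1=Q_++Q_-$ and $P=P_++P_-$. On these intervals, up to factors $C(1+\log ks)^C$,
\[
|P|\le\frac{\epsilon s^{(1+\eta)/2}}{1+s},\qquad |r|\le\frac{\epsilon s^{(\eta-1)/2}}{1+s},\qquad G|P|^2\le\frac{\epsilon s^{(1+\eta)/2}}{(1+s)^2}.
\]
So $P=O_*(\epsilon)$ and the error term is negligible. Moreover
\[
i\kappa+Q_1\bar P=i\Theta-\frac{i\nu}2\Big(\frac{e^{4i\Phi}}{1+s}+\frac{e^{-4i\Phi}}{1-s}\Big).
\]
By integration by parts, the integral of the oscillating terms over any subinterval is $O_*(\epsilon^2)$. Hence the transfer map of each of the two intervals is the rotation by the integral of $\Theta$ over that interval, up to $O_*(\epsilon)$.

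{\em Step 3.} On $[1/2,2]$ we reduce the equation to (\ref{lz}). First we apply Lemma \ref{subst} with $Q_0=Q_+$, $Q_1=Q_-$ and $P=P_-$. The error term is negligible. The coefficient $2i\,{\rm Im}(Q_+\bar P_-)$ has a primitive of size $O_*(\epsilon^2)$. We remove it by a scalar factor, which changes $Q_+$ by $O_*(\epsilon)$. After multiplication by $e^{-i\Phi}$ we obtain, up to negligible terms,
\[
y'=i\kappa_1y+G\bar y,\qquad \kappa_1=\kappa-\Phi'-\frac\nu{2(1+s)} .
\]

Let $\kappa_0=(1-s)\kappa$. Then $\kappa_1-\kappa_0$ and each of its derivatives are $O_*(1)$. Let $\tau_0$ be the increasing solution of $\tau_0\tau_0'=-\kappa_0$ with $\tau_0(1)=0$. The function $\epsilon\tau_0$ is smooth and independent of $k$, and its derivative is positive and equals $1$ at $s=1$. Thus $G_0=\mu\tau_0'$ coincides with $G$ at $s=1$, and
\[
P=\frac{i(G-G_0)}{2\kappa_0}
\]
is smooth with $P,P'=O_*(\epsilon)$. We apply Lemma \ref{subst} with this $P$, $Q_0=G_0$ and $Q_1=G-G_0$. Since $r=2i(\kappa_1-\kappa_0)P-P'=O_*(\epsilon)$, we obtain, up to negligible terms,
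\[
y'=i\kappa_2y+G_0\bar y,\qquad
\kappa_2=\kappa_1-\frac{G^2-G_0^2}{2\kappa_0}=\Theta-\Phi'-\frac{\mu^2\tau_0'}{2\tau_0}.
\]
The poles at $s=1$ cancel, and $\kappa_2-\kappa_0$ and each of its derivatives are $O_*(1)$. So $\kappa_2$ has a single zero $s_*=1+O_*(\epsilon^2)$. The function
\[
\tau(s)=(s-s_*)\Big(-2\int_0^1(1-t)\kappa_2'\big(s_*+t(s-s_*)\big)dt\Big)^{1/2}
\]
satisfies $\tau\tau'=-\kappa_2$ and $\tau-\tau_0=O_*(\epsilon)$ in $C^1[1/2,2]$. In particular $G_0-\mu\tau'=O_*(\epsilon)$.

In the variable $t=\tau(s)$ the equation is therefore (\ref{lz}) plus a negligible term. The values $-\tau(1/2)$ and $\tau(2)$ are of order $\epsilon^{-1}$. By Lemma \ref{model}, the transfer map of $[1/2,2]$ for the unknown $z$ equals
\[
R_{X(2)}\Sigma R_{-X(1/2)}+O_*(\epsilon k^\gamma),\qquad X(s)=\Phi(s)+\vartheta(\tau(s)).
\]
Since $-\tau(s)^2/2=\int_{s_*}^s\kappa_2$, for $s=1/2$ and $s=2$ we have
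\begin{equation}\label{X}
X(s)=\Phi|_{s=1}+\int_1^s\Big(\Theta-\frac{\mu^2\tau_0'}{2\tau_0}\Big)+\frac{\mu^2}2\log|\tau_0(s)|+O_*(\epsilon).
\end{equation}

{\em Step 4.} Steps 2 and 3 give
\begin{equation}\label{Mk}
M_k=R_{B_+}\Sigma R_{B_-}+O_*(\epsilon k^\gamma),
\end{equation}
where $B_+=X(2)+\int_2^\infty\Theta$ and $B_-=\int_{s_0}^{1/2}\Theta-X(1/2)$. We have
\[
\int_{s_0}^\infty\kappa\,ds=k,\qquad {\rm p.v.}\!\int_0^\infty\frac{ds}{1-s^2}=0,\qquad\int_0^\infty\frac{\log s}{1-s^2}\,ds=-\frac{\pi^2}4 .
\]
Hence, by (\ref{X}),
\[
B_++B_-={\rm p.v.}\!\int_{s_0}^\infty\Theta\,ds+O_*(\epsilon)=k+\frac{\gamma\pi}2+O_*(\epsilon).
\]
For fixed $s$ the quantities $\nu$, $\mu^2$ and $\log|\tau_0|$ are affine functions of $\log k$, and $\tau_0'/\tau_0$ does not depend on $k$. Also $\Phi|_{s=1}+\int_1^\infty\kappa\,ds=mS(k)+\psi(\log k)$. So (\ref{X}) gives
\[
B_+=mS(k)+\psi(\log k)+p(\log k)+O_*(\epsilon),
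\]
where $p$ is a polynomial independent of $\psi$. We now define $\psi$ by
\[
\psi(\log k)=-p(\log k)-\tfrac12\arg b_\mu ,
\]
with a continuous branch of the argument. By Stirling's formula $\psi$ has the growth required in Step 1. From (\ref{Mk}) we conclude that
\begin{equation}\label{ab}
a=k^\gamma e^{i(k+\gamma\pi/2)}(1+O(k^{-\delta})),\qquad ab=k^{2\gamma}e^{2imS(k)}(1+O(k^{-\delta})).
\end{equation}

{\em Step 5.} The transfer map of a smooth string of length $\ell$ is $R_{k\ell}+O(1/k)$. So if we add to $h$ a smooth function which is constant on $[1/2,1]$, then $M_k$ is multiplied on the right by $I+O(1/k)$ and (\ref{ab}) is preserved. In this way we arrange that $h(0)=h(1)$.

Next we identify the branch of $\arg a$. Replacing $h$ by $\sigma h$, $0\le\sigma\le1$, amounts to replacing $\gamma$ by $\sigma^2\gamma$ while keeping $\psi$ fixed. The proof of the first formula in (\ref{ab}) is uniform in $\sigma$. Since $\arg a$ is continuous in $\sigma$ and equals $k$ for $\sigma=0$, we get $\arg a=k+\gamma\pi/2+O(k^{-\delta})$. Now (\ref{phases}) and $T\ge k^\gamma$ follow from (\ref{polar2}).

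Finally, $a$ and $b$ are of exponential type, and $|a|,|b|$ are even and at most $C(1+|k|)^\gamma$ on $\R$. By the Phragm\'en--Lindel\"of theorem the same bound holds for $|{\rm Im}\,k|\le1$. By Cauchy's formula it holds on $\R$ for the first two derivatives. In view of (\ref{ab}), $\beta_\pm''$ are bounded for large $k$. Thus the remainders in (\ref{phases}) tend to zero and have bounded second derivatives, so their first derivatives tend to zero. \qed

\section{Perturbation of a string}\label{sec5}

For a string of length $\ell$ we define the phase shift $e(k)$ by
\[
\hat M_k(-\pi/2)=-\pi/2+k\ell+e(k).
\]
It can be prescribed at infinitely many frequencies at once.

\begin{lemma}{\bf (tuning lemma)}\label{tune}
Let $0<l<2\ell$ and let $k_n$ be a sequence with $k_{n+1}-k_n\to\pi/l$. There exist $n_1\in\N$ and $\rho_0>0$ with the following property. For each real sequence $\varepsilon=(\varepsilon_n)_{n\ge n_1}$ with
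\[
\|\varepsilon\|:=\sup_nk_n^\alpha|\varepsilon_n|\le\rho_0
\]
there is a string $h\in C^{0,\alpha}[0,\ell]$ such that $e(k_n)=\varepsilon_n$ for all $n\ge n_1$. The map $\varepsilon\mapsto h\in C[0,\ell]$ is continuous.
\end{lemma}
{\em Proof.} Let $\chi\in C_c^\infty(-\ell,\ell)$ be the convolution of the characteristic function of $[-l/2,l/2]$ with a narrow even bump, normalized so that $\hat\chi(\xi)=\int\chi e^{-ix\xi}dx$ equals $4$ at $\xi=0$. Then $\hat\chi$ decreases rapidly and vanishes at the non-zero multiples of $2\pi/l$. For a real sequence $c=(c_n)_{n\ge n_1}$ with $\|c\|<\infty$ we set
\[
h(x)=\sum_nc_n\int_0^x\chi(t)\sin2k_nt\,dt,\qquad q=\chi\sum_nc_n\sin2k_nx .
\]
Since $|h(x)-h(x')|\le C\|c\|\sum_nk_n^{-\alpha}\min\{|x-x'|,k_n^{-1}\}$, the norm of $h$ in $C^{0,\alpha}[0,\ell]$ is at most $C\|c\|$.

The distribution $q$ satisfies $|\hat q(\xi)|\le C\|c\|(1+|\xi|)^{-\alpha}$. Let $s=(1+\alpha)/2$, $k\geq1$ and $Q=qe^{-2ikx}$. Then
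\[
\|Q\|_{H^{s-1}(\R)}^2\le C\|c\|^2\int_\R(1+|\xi|)^{\alpha-1}(1+|\xi+2k|)^{-2\alpha}d\xi\le C\|c\|^2k^{-\alpha}.
\]
As $1/2<s<1$, functions in $H^s$ are continuous and are multipliers of $H^{s-1}$. Hence the real-linear operator ${\cal K}y(x)=\int_0^xQ\bar y$ has norm at most $C\|c\|k^{-\alpha/2}$ on $H^s(0,\ell)$.

If $z(0)=-i$, then $y=e^{-ikx}z$ solves $y=-i+{\cal K}y$. For finite sums this is (\ref{zeq}). For general $c$ of small norm it follows by passing to the limit, because the series for $h$ converges uniformly and that for $q$ converges in $H^{s-1}$. Expanding $e(k)={\rm Im}\log(iy(\ell))$ by means of the Neumann series we obtain
\[
e(k_n)=({\cal J}c)_n+{\cal N}(c)_n,\qquad
({\cal J}c)_n=\frac14\sum_jc_j\big(\hat\chi(2k_n-2k_j)-\hat\chi(2k_n+2k_j)\big).
\]
Here $({\cal J}c)_n=\int_0^\ell q\sin2k_nx\,dx$ is the term linear in ${\cal K}$. The remainder is at least quadratic in ${\cal K}$. So ${\cal N}(0)=0$ and, for small $c,c'$,
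\[
\|{\cal N}(c)-{\cal N}(c')\|\le C(\|c\|+\|c'\|)\|c-c'\| .
\]
For fixed $j\ne0$ we have $\hat\chi(2k_n-2k_{n+j})\to0$ as $n\to\infty$. By the rapid decay of $\hat\chi$, it follows that $\|{\cal J}-I\|\le1/2$ if $n_1$ is large. The contraction principle now solves ${\cal J}c+{\cal N}(c)=\varepsilon$ for small $\varepsilon$, with $c$ depending continuously on $\varepsilon$. \qed

The next lemma moves a single eigenvalue. It is the double Darboux transformation used for $L^2$ potentials by P\"oschel and Trubowitz \cite[Chapter 6]{pt}. We give the proof because our weights are not differentiable.

\begin{lemma}\label{darboux}
Let $h\in C^{0,\alpha}[0,\ell]$, $n\in\N$ and $\lD_{n-1}[h]<\mu<\lD_{n+1}[h]$, where $\lD_0=0$. There exists $\tilde h\in C^{0,\alpha}[0,\ell]$ such that $\lD_n[\tilde h]=\mu$ and $\lD_j[\tilde h]=\lD_j[h]$ for $j\ne n$.
\end{lemma}
{\em Proof.} Let $\lambda=\lD_n[h]$; we may assume that $\mu\ne\lambda$. Let $u$ be the corresponding eigenfunction with $u'(0)>0$. Let $v$ solve (\ref{sl}) with parameter $\mu$ and with $v(0)=1$, $v(\ell)=(-1)^n$. We put $p=wu'$, $q=wv'$ and $W=uq-vp$, so that $W'=(\lambda-\mu)wuv$.

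By Sturm's comparison theorem $v$ has at least $n-1$ and at most $n+1$ zeros. By parity it has exactly $n$. Comparison with $u$ then shows that there is exactly one inside each nodal interval of $u$. Hence $W<0$ at all zeros of $uv$. These include the endpoints and all critical points of $W$, so $W<0$ on $[0,\ell]$.

Let $y$ solve (\ref{sl}) with parameter $\zeta$. We put $r=wy'$, $W_y=ur-yp$ and
\[
F=(\zeta-\lambda)y+(\lambda-\mu)\frac{vW_y}W,\qquad G=(\zeta-\lambda)r+(\lambda-\mu)\frac{qW_y}W .
\]
Using $W_y'=(\lambda-\zeta)wuy$ and $uG-pF=(\zeta-\mu)W_y$ we find
\[
F'=\frac Gw-\frac{W'}WF,\qquad G'=(V-\zeta w)F+\frac{W'}WG,
\]
where $V=(\mu-\lambda)w(vp+uq)/W$. Thus, with $w_1=w/W^2$, the function $f=WF$ satisfies $w_1f'=G/W$ and
\begin{equation}\label{new}
-(w_1f')'+VW^{-2}f=\zeta w_1f .
\end{equation}
This is a Sturm--Liouville equation with continuous coefficients.

Take $y(0)=0$ and $r(0)=1$. Then $F(0)=0$, $G(0)=\zeta-\lambda$ and $F(\ell)=(\zeta-\mu)y(\ell,\zeta)$. So the Dirichlet eigenvalues of (\ref{new}) are the zeros of the entire function $(\zeta-\mu)y(\ell,\zeta)/(\zeta-\lambda)$, which are the required numbers. They are positive, so for $\zeta=0$ equation (\ref{new}) has a solution $f_0$ which is positive on $[0,\ell]$. Dividing the unknown by $f_0$ turns (\ref{new}) into (\ref{sl}) with the weight $e^{2\tilde h}=w(f_0/W)^2$. Since $f_0/W\in C^1[0,\ell]$, we have $\tilde h\in C^{0,\alpha}[0,\ell]$. \qed

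\section{Isospectral circles and intervals}\label{sec6}

Given $\ell_+,\ell_-\ge2$ we set $\Psi_\pm(k)=(\ell_\pm+1)k\pm S(k)$.

\begin{definition}
Let $d\in\N$. We say that a sequence $0<\kappa_1<\kappa_2<\dots$ is admissible with parameters $\ell_\pm,d$ if the following conditions are satisfied:
\begin{itemize}
\item[{\rm (S1)}] $\kappa_{j+1}-\kappa_j\ge c\kappa_j^{-2}$ for some $c>0$ and all $j$;
\item[{\rm (S2)}] apart from finitely many terms, the sequence is the disjoint union of two increasing sequences $k_n^+$, $k_n^-$, $n\geq n_0$, with
\[
\Psi_\pm(k_n^\pm)=\pi(n-1/2)+O(n^{-\delta});
\]
\item[{\rm (S3)}] $j=n_+(\kappa_j)+n_-(\kappa_j)+d$ for large $j$, where $n_\pm(k)=\max\{n:k_n^\pm\le k\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{circle}
There exist $\ell_\pm\ge2$ and a $C^{0,\alpha}$ string $h$ of length $\ell_++\ell_-+2$, with equal values at the endpoints, such that the sequences
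\[
(\lP_j[h]+1)^{1/2}\qquad\mbox{and}\qquad(\lP_{j+1}[h])^{1/2},\qquad j\ge1,
\]
are admissible with $d=4$ and $d=3$ respectively.
\end{lemma}
{\em Proof.} {\em Step 1.} Let $\ell_+=2$ and $\ell_-\in[2,3]$. We join the barrier with $m=2$, a constant string of length $\ell_+$, the barrier with $m=1$, and a constant string of length $\ell_-$. Both barriers have $\gamma=4$. We denote their data by $T_m$, $\beta^{(m)}_\pm$ and put
\[
\psi_+=\beta_+^{(2)}+k\ell_++\beta_-^{(1)}-2\pi,\qquad \psi_-=\beta_+^{(1)}+k\ell_-+\beta_-^{(2)}-2\pi .
\]
By Theorem \ref{barrier}, $\psi_\pm=\Psi_\pm+O(k^{-\delta})$ and $\psi_\pm'\to\ell_\pm+1$. By (\ref{polar}), the map $\theta\mapsto D_{T_2}(\theta+\beta_-^{(2)})$ conjugates $\hat M_k$ to
\[
F(\theta)=4\pi+D_{T_2}\big(\psi_-+D_{T_1}(\psi_++\theta)\big).
\]
Suppose that $k$ is large and $|\cos\psi_\pm(k)|\ge k^{-3}$. Let $r(k)=\langle\psi_+\rangle+\langle\psi_-\rangle+4$. Applying (\ref{contr}) twice we get $F(\theta)=\pi r(k)+O(k^{-5})$ for $|\theta|\le k^{-4}$. By Lemma \ref{osc} (ii),
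\begin{equation}\label{count}
\lP_{r(k)}[h]<k^2<\lP_{r(k)+1}[h].
\end{equation}

{\em Step 2.} We choose $\ell_-$. For large $n$ define $s_n^\pm$ by $\psi_\pm(s_n^\pm)=\pi(n-1/2)$. Neither $s_n^+$ nor $\psi_--k\ell_-$ depends on $\ell_-$. So the set of $\ell_-\in[2,3]$ for which $|\cos\psi_-(s_n^+)|<n^{-2}$ has measure $O(n^{-2})$. By the Borel--Cantelli lemma, for almost every $\ell_-$ we have
\begin{equation}\label{sep}
|s_n^+-s_{n'}^-|\ge cn^{-2}\qquad\mbox{for all large } n,n' .
\end{equation}

A periodic eigenvalue $k^2>0$ is double only if $M_k=I$. Now $M_k=R_{k\ell_-}M_k^0$, where $M_k^0z=a^0z+b^0\bar z$ does not depend on $\ell_-$. The entire function $b^0$ does not vanish identically, since by Step 1 $M_k$ is hyperbolic for some $k$. The equality $M_k=I$ requires $b^0(k)=0$, and for each such $k$ it holds for at most countably many $\ell_-$. We can therefore fix $\ell_-$ so that (\ref{sep}) holds and all periodic eigenvalues are simple.

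{\em Step 3.} For large $n$ the intervals $|k-s_n^\pm|<(s_n^\pm)^{-3}$ are disjoint, at mutual distances at least $cn^{-2}$. For large $k$ outside them we have $|\cos\psi_\pm|\ge k^{-3}$, because $\ell_\pm+1\ge3$. The integer $r(k)$ increases by one across each of them. By (\ref{count}), each of these intervals contains exactly one of the numbers $(\lP_j)^{1/2}$. Its index $j$ is the value of $r$ at the right endpoint, and all large eigenvalues arise in this way.

This gives (S1)--(S3) with $d=4$ for the tail of the sequence $(\lP_j)^{1/2}$. These properties are preserved by the map $k\mapsto(k^2+1)^{1/2}$. Deleting the first term instead lowers $d$ by one. \qed

\begin{lemma}\label{interval}
Let $\kappa_j$ be admissible with parameters $\ell_\pm,d$. There exists a $C^{0,\alpha}$ string $h$ of length $\ell_++\ell_-+2$ such that $\lD_j[h]=\kappa_j^2$ for all $j\in\N$.
\end{lemma}
{\em Proof.} {\em Step 1.} Let $h_\pm$ be strings of lengths $\ell_\pm$ with phase shifts $e_\pm$. We join $h_-$, the barrier with $m=1$ and $\gamma=2d+1$, a constant string of length one, and the reverse of $h_+$. We put
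\[
\varphi_-=k\ell_-+e_-+\beta_--\pi(d+1/2),\qquad \varphi_+=k(\ell_++1)+e_++\beta_+ .
\]
By (\ref{polar}) and Lemma \ref{osc} (i), (iii), for large $j$ the difference $\kappa_j^2-\lD_j[h]$ has the sign of
\[
E_j=D_T(\varphi_-(\kappa_j))+\varphi_+(\kappa_j)+\pi d-\pi(j-1/2),
\]
where $T=T(\kappa_j)\ge\kappa_j^3$. The functions $\varphi_\pm-e_\pm$ do not depend on $h_\pm$ and equal $\Psi_\pm+O(k^{-\delta})$. The functions $k\ell_\pm+e_\pm$ are increasing. So, by Theorem \ref{barrier}, there is $k_0$ independent of $h_\pm$ such that
\begin{equation}\label{mono}
\varphi_\pm'(k)\ge1/2,\qquad k\ge k_0 .
\end{equation}

{\em Step 2.} Let $J\in\N$. Let ${\cal T}$ be the set of real sequences $t=(t_j)$ with $t_j=0$ for $j<J$ and $|t_j|\le\kappa_j^{-3}$ for $j\ge J$. It is convex and compact for the norm $\sup_j\kappa_j^\alpha|t_j|$. For $t\in{\cal T}$ we want to choose $h_\pm$ so that
\begin{equation}\label{target}
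\varphi_\pm(k_n^\pm)=\pi(n-1/2)+t_j\qquad\mbox{whenever } k_n^\pm=\kappa_j,\ n\ge n_2 .
\end{equation}
By (S2) this prescribes values $e_\pm(k_n^\pm)=O(n^{-\delta})$, uniformly in $t$ and $J$. We apply Lemma \ref{tune} with $\ell=\ell_\pm$, $l=\ell_\pm+1$ and $\varepsilon_n=0$ for $n<n_2$. Since $\delta>\alpha$, its smallness condition holds if $n_2$ is large. We fix such an $n_2$. Then $h_\pm\in C^{0,\alpha}$, and $E_j$ is a continuous function of $t$.

{\em Step 3.} We claim that if $J$ is large, $j\ge J$ and $|t_j|=\kappa_j^{-3}$, then $E_j$ has the sign of $t_j$.

Suppose first that $\kappa_j=k_n^+$, and let $n'=n_-(\kappa_j)$. Then $k_{n'}^-<\kappa_j<k_{n'+1}^-$, and (S1), (\ref{mono}), (\ref{target}) give
\[
|\varphi_-(\kappa_j)-\pi n'|\le\pi/2-c\kappa_j^{-2},
\]
with $c>0$ independent of $j$ and $t$. By (\ref{contr}), $D_T(\varphi_-(\kappa_j))=\pi n'+O(\kappa_j^{-4})$. Since $j=n+n'+d$, we get $E_j=t_j+O(\kappa_j^{-4})$.

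Suppose now that $\kappa_j=k_n^-$, and let $n'=n_+(\kappa_j)$. In the same way $|\varphi_+(\kappa_j)-\pi n'|\le\pi/2-c\kappa_j^{-2}$. By (\ref{contr}) and (\ref{target}),
\[
E_j=\frac\pi2\,{\rm sgn}\,t_j+\varphi_+(\kappa_j)-\pi n'+O(\kappa_j^{-3}).
\]
The claim follows in both cases.

{\em Step 4.} Consider the continuous map of ${\cal T}$ into itself which replaces each $t_j$, $j\ge J$, by the point of $[-\kappa_j^{-3},\kappa_j^{-3}]$ nearest to $t_j-E_j(t)$. By Schauder's theorem it has a fixed point. By Step 3 this point satisfies $|t_j|<\kappa_j^{-3}$, and hence $E_j=0$, for all $j\ge J$. Thus $\lD_j[h]=\kappa_j^2$ for $j\ge J$.

It remains to apply Lemma \ref{darboux} finitely many times. We lower $\lD_1,\dots,\lD_{J-1}$, in this order, to values below $\kappa_1^2$. Then we raise them, in the opposite order, to $\kappa_{J-1}^2,\dots,\kappa_1^2$. \qed

\begin{theorem}{\bf (isospectral strings)}\label{strings}
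Let $0<\alpha<1/2$. There exist $\ell>0$ and $h_{\rm P},h_{\rm D},h_{\rm N}\in C^{0,\alpha}[0,\ell]$, with $h_{\rm P}(0)=h_{\rm P}(\ell)$, such that
\[
\lD_j[h_{\rm D}]=\lP_j[h_{\rm P}]+1,\qquad\lN_j[h_{\rm N}]=\lP_j[h_{\rm P}],\qquad j\in\N .
\]
\end{theorem}
{\em Proof.} Apply Lemma \ref{interval} to the two sequences of Lemma \ref{circle}, and use (\ref{dual}) for the second. \qed

\section{Isospectral domains}\label{sec7}

Let $N\ge2$ and let $B\subset\R^{N-1}$ be a bounded Lipschitz domain whose closure lies in $\{y_1>0\}$. We consider the cylinder and the solid of revolution
\[
\Omega=\,]0,1[\,\times B,\qquad
\tilde\Omega=\{(r(y_1)\cos t,\,r(y_1)\sin t,\,y_2,\dots,y_{N-1}):\ t\in\R,\ y\in B\}.
\]
Here $r(y_1)=e^{y_1}$ for Dirichlet conditions and $r(y_1)=y_1^{1/2}$ for Neumann conditions. If $N=2$ and $B=\,]1,2[$, then $\Omega$ is a square and $\tilde\Omega$ is a round annulus.

\begin{theorem}{\bf (isospectral domains)}\label{main}
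Let $0<\alpha<1/2$. Then the following statements hold:
\begin{itemize}
\item[(i)] For each of the two boundary conditions there exist $A\in{\cal A}^\alpha(\Omega)$ and $\tilde A\in{\cal A}^\alpha(\tilde\Omega)$ which satisfy (\ref{iso}). Moreover $P[\Omega,A]=P[\tilde\Omega,\tilde A]+2|B|$.
\item[(ii)] There exist $A\in{\cal A}^\alpha(]0,1[^N)$ and $\tilde A\in{\cal A}^\alpha(\R^N/\Z^N)$ such that the Neumann operator on the cube and the operator on the torus have the same eigenvalues, with the same multiplicities.
\end{itemize}
\end{theorem}
{\em Proof.} Let $w_{\rm P},w_{\rm D},w_{\rm N}$ be the weights given by Theorem \ref{strings}. Let $U=\,]0,\ell[\,\times B$ and $\tilde U=(\R/\ell\Z)\times B$.

For Dirichlet conditions we give $U$ the weight $w_{\rm D}(x)$ and $\tilde U$ the weight $w_{\rm P}(x)e^{2y_1}$. Let $\mu_i$ be the eigenvalues of the Dirichlet Laplacian on $B$. Multiplication by $e^{y_1}$ transforms the Dirichlet weighted Laplacian on $B$ with weight $e^{2y_1}$ into $-\Delta+1$. By separation of variables the eigenvalues on $U$ and on $\tilde U$ are
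\[
\lD_j[h_{\rm D}]+\mu_i\qquad\mbox{and}\qquad\lP_j[h_{\rm P}]+1+\mu_i,\qquad i,j\in\N,
\]
and these coincide. For Neumann conditions we use the weights $w_{\rm N}(x)$ and $w_{\rm P}(x)$ and argue in the same way.

For each of the three weights put $X(x)=\int_0^xw\big/\int_0^\ell w$. The maps
\[
\phi(x,y)=(X(x),y),
\]
\[
\tilde\phi(x,y)=\big(r(y_1)\cos2\pi X(x),\,r(y_1)\sin2\pi X(x),\,y_2,\dots,y_{N-1}\big)
\]
are $C^{1,\alpha}$ diffeomorphisms of the closures of $U$, $\tilde U$ onto those of $\Omega$, $\tilde\Omega$. The moduli of their Jacobians are $X'$ and $2\pi X'rr'$, which are constant multiples of the weights on $U$ and $\tilde U$. So (\ref{pull}) defines the required matrices. These maps are isometries from the flat metrics to $A^{-1}$ and $\tilde A^{-1}$. Since $\partial U$ has the two additional faces $\{0,\ell\}\times B$, the formula for $P$ follows.

For (ii) we use the weights $\prod_iw_{\rm N}(x_i)$ on $]0,\ell[^N$ and $\prod_iw_{\rm P}(x_i)$ on $(\R/\ell\Z)^N$, and the maps $x\mapsto(X(x_1),\dots,X(x_N))$. \qed

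\begin{remark}
Let $N\ge3$ and let $B$ be a ball from which $m$ disjoint closed interior balls have been removed. Then $\partial\Omega$ is connected, while $\partial\tilde\Omega$ has $m+1$ components.
\end{remark}

\begin{remark}
The map $(x,y)\mapsto x(\cos\frac{\pi y}{4x},\sin\frac{\pi y}{4x})$, $|y|\le x\le1$, extends by symmetry to a bi-Lipschitz map of a square onto a disc with constant Jacobian. So the square can be replaced by a disc, at the price of a matrix $A$ which is uniformly elliptic but only bounded and measurable.
\end{remark}

\section{Appendix}

Here we show that the restriction on $\alpha$ in Theorem \ref{main} cannot be relaxed beyond the endpoint. The reason is that the term linear in the oscillation of $A$ cancels in the trace.

\begin{theorem}{\bf (heat trace)}\label{heat}
Let $1/2<\alpha<1$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $A\in{\cal A}^\alpha(\Omega)$. Then, as $t\to0$,
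\[
(4\pi t)^{N/2}\sum_je^{-t\lambda_j[\Omega,A]}=\int_\Omega\frac{dx}{\sqrt{\det A}}\mp\frac{\sqrt{\pi t}}2P[\Omega,A]+o(\sqrt t),
\]
with the upper sign for Dirichlet and the lower sign for Neumann conditions. On the torus $\R^N/\Z^N$ the same formula holds with $P=0$. In particular both statements of Theorem \ref{main} are false for $\alpha>1/2$.
\end{theorem}
{\em Proof.} We extend $A$ to a bounded, uniformly elliptic $C^{0,\alpha}$ matrix on $\R^N$, periodically in the case of the torus. Let $K$ be its heat kernel on $\R^N$ and $K_\Omega$ the heat kernel on $\Omega$. We write $g(t,\xi)$ for functions of the form $Ct^{-N/2}e^{-c|\xi|^2/t}$. We use three known facts.

(a) For $t\le1$ the kernels $K(t,x,y)$ and $K_\Omega(t,x,y)$ are bounded by $g(t,x-y)$. This only requires measurable coefficients \cite[Section 3.2]{dav}.

(b) Let $\partial_tv-{\rm div}(A\nabla v)={\rm div}F$ in a unit parabolic cylinder, with $A\in C^{0,\alpha}$. Then on a smaller cylinder $|\nabla v|$ is bounded by a constant times the sum of $\sup|v|$ and the parabolic $C^{0,\alpha}$ norm of $F$ \cite[Chapter IV]{lie}.

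(c) If matrices on $\R^N$ with common ellipticity bounds converge almost everywhere, their heat kernels converge locally uniformly \cite[Section II.3]{str}.

{\em Step 1.} Fix $x$ and put $A_0=A(x)$, $A_1(\xi)=A(x+\sqrt t\,\xi)$ and $\epsilon=t^{\alpha/2}$. Then $|A_1-A_0|\le C\epsilon|\xi|^\alpha$, and the H\"older seminorm of $A_1$ is at most $C\epsilon$. Let $G_i(s,\xi)$ be the heat kernel of $A_i$ with pole at the origin, so that $t^{N/2}K(t,x,x)=G_1(1,0)$.

By (a) and (b), rescaled to cylinders of radius $\sqrt s/2$, we have $|\nabla G_i|\le s^{-1/2}g(s,\xi)$ for $s\le1$. Duhamel's formula then gives $|v|\le\epsilon g$ for $v=G_1-G_0$. Since $\partial_sv-{\rm div}(A_1\nabla v)={\rm div}((A_1-A_0)\nabla G_0)$, (b) gives $|\nabla v|\le\epsilon s^{-1/2}g$. Inserting this into Duhamel's formula we obtain
\[
t^{N/2}K(t,x,x)=\frac{(4\pi)^{-N/2}}{\sqrt{\det A(x)}}-\int_{\R^N}\Gamma_x(\xi):\big(A(y)-A(x)\big)d\xi+O(t^\alpha),
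\]
where $y=x+\sqrt t\,\xi$ and $\Gamma_x(\xi)=\int_0^1\nabla G_0(1-s,\xi)\otimes\nabla G_0(s,\xi)\,ds$.

The matrix $\Gamma_x$ is even in $\xi$. Moreover $|\Gamma_x|\le H$ and $|\Gamma_x-\Gamma_{x'}|\le|x-x'|^\alpha H$, where $H(\xi)$ is integrable against every polynomial. We integrate the middle term over $x\in\Omega$. The pairs $(x,\xi)$ with $y\notin\Omega$ contribute $O(t^{(1+\alpha)/2})$. On the remaining set we use the measure preserving involution $(x,\xi)\mapsto(y,-\xi)$, which shows that the integral equals
\[
\frac12\iint\big(\Gamma_x(\xi)-\Gamma_y(\xi)\big):\big(A(y)-A(x)\big)\,d\xi\,dx=O(t^\alpha).
\]
Hence
\begin{equation}\label{bulk}
(4\pi t)^{N/2}\int_\Omega K(t,x,x)\,dx=\int_\Omega\frac{dx}{\sqrt{\det A}}+O(t^\alpha).
\end{equation}
The kernel on the torus is the periodization of $K$, so (\ref{bulk}) for a unit cube and (a) settle that case.

{\em Step 2.} Let $d(x)={\rm dist}(x,\partial\Omega)$. By (a) and the maximum principle,
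\begin{equation}\label{loc}
|K_\Omega(t,x,x)-K(t,x,x)|\le Ct^{-N/2}e^{-cd(x)^2/t},\qquad t\le1 .
\end{equation}
Near a boundary point write $\Omega$ as $\{x_N>f(x')\}$. Let $x'$ be a Lebesgue point of $\nabla f$, let $s>0$ and $x=(x',f(x')+s\sqrt t)$. We claim that
\begin{equation}\label{blow}
(4\pi t)^{N/2}(K_\Omega-K)(t,x,x)\longrightarrow\mp\frac1{\sqrt{\det A}}\exp\Big(-\frac{s^2{\bf n}_N^2}{A{\bf n}\cdot{\bf n}}\Big),
\end{equation}
where $A$ and ${\bf n}$ are evaluated at $(x',f(x'))$.

Indeed, we flatten the boundary by the map $(x',x_N)\mapsto(x',x_N-f(x'))$, which preserves measure, and we reflect the coefficients across the flat boundary. Let $K^\sharp$ be the heat kernel of the resulting matrix on $\R^N$, and let $y^*$ be the reflection of $y$. In the new coordinates, the odd or even extension of $K_\Omega(t,\cdot,y)$ solves the reflected equation in a fixed ball. By (a) and the maximum principle it differs from $K^\sharp(t,\cdot,y)\mp K^\sharp(t,\cdot,y^*)$ by $O(e^{-c/t})$ near the centre.

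After dilation by $t^{-1/2}$ about the boundary point, the coefficients converge in $L^1_{\rm loc}$ to those obtained in the same way from the tangent half-space and the frozen matrix. By (c), applied along subsequences, $t^{N/2}K_\Omega(t,x,x)$ converges to the value of the corresponding half-space kernel. The latter is given by the method of images, and (\ref{blow}) follows.

We have $dx=\sqrt t\,|{\bf n}_N|\,ds\,d\sigma$ and $d(x)\ge cs\sqrt t$. By (\ref{loc}), (\ref{blow}), a partition of unity and dominated convergence,
\[
(4\pi t)^{N/2}\int_\Omega(K_\Omega-K)(t,x,x)\,dx=\mp\frac{\sqrt{\pi t}}2P[\Omega,A]+o(\sqrt t).
\]
Together with (\ref{bulk}) and $\alpha>1/2$ this proves the theorem. \qed

\end{document}
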